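# A Bayesian Stone theorem for sparse regression with $s\log p=o(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression with an unknown symmetric error density. We construct a prior whose posterior is asymptotically efficient for every symmetric density with finite Fisher information $I$, with no further smoothness, moment or tail assumption. For sub-Gaussian designs it suffices that $s\log p=o(n)$. The posterior contracts at rate $\sqrt{s\log p/n}$. If the nonzero coefficients exceed a multiple of $\sqrt{\log p/(nI)}$, it also selects the true model, and its finite-dimensional marginals satisfy a Bernstein–von Mises theorem with the variance of an oracle who knows both the support and the error law. For Gaussian designs it attains the exact threshold for support recovery, which we determine for every such error law. For the Dirichlet mixture prior of Chae, Lin and Dunson, we extend the validity of credible intervals from $s\log p\ll n^{1/6}$ to $s\log p\ll n/(\log n)^{19}$ for bounded sub-Gaussian designs.

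## 1. The problem and previous work

We observe
$$Y=X\theta_0+\epsilon\in\mathbb R^n,$$
where $\theta_0\in\mathbb R^p$ has support $S_0$ of size $s\ge1$. The errors are i.i.d. with a fixed, even, absolutely continuous density $f$. We write $\psi_f=-f'/f$ and assume $I=\int\psi_f^2f<\infty$.

In fixed dimension, not knowing $f$ costs nothing asymptotically. This is the adaptive estimation theorem of Stone [17], extended to regression by Bickel [2]. Chae, Lin and Dunson [5] asked whether a posterior distribution can achieve the same in high dimension. The best results I know are these.

- Castillo, Schmidt-Hieber and van der Vaart [4] treat known Gaussian errors. Chae, Kim and Kleijn [6] treat unknown symmetric errors in fixed dimension, for restricted classes of smooth densities.
- Chae, Lin and Dunson [5] prove selection consistency and a Bernstein–von Mises (BvM) theorem when $f$ is a normal mixture with compactly supported mixing law and $(s\log p)^6\le n^{1-c}$. Selection requires coefficients of order at least $\sqrt{s\log p/n}$. I quote the arXiv version. The improved journal version, as described in [13], keeps the mixture assumption and needs $s\sqrt{\log p}=o(\sqrt n)$ already for contraction of $\theta$.
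- Lee, Chae and Lin [13] allow positive Hölder densities with exponential-type tails and three polynomially bounded logarithmic derivatives. They need at least $s^6(\log p)^{11}\le n^{1-c}$. For selection they assume that $\psi_f(\epsilon_1)$ is sub-Gaussian, and note that it is unclear whether this is necessary.
- For sparse generalized linear models with a known likelihood, Li and Lu [15] prove a full-vector oracle BvM theorem. Their sufficient sparsity condition for the logistic benchmark is $s^2\log p=o(n)$.

We remove all assumptions on $f$ beyond Stone's, and we reach $s\log p=o(n)$. For $s\le p^{1-c}$ this condition is needed even for uniformly consistent estimation with Gaussian errors [16].

## 2. Results

All quantities except $f$ and the constants may depend on $n$. The constants $c,C>0$ may change from line to line. "With high probability" means with probability tending to one.

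### The design

Let $\bar s$ be a cap on the model size, with $s\le\bar s\le p$. Put
$$L=\log(n\vee p),\qquad N=\lceil\bar sL\rceil,\qquad \tau=N/n.$$
The design is deterministic. Throughout we assume, for a constant $\kappa>0$,
$$\max_j\|X_j\|^2\le Cn,\qquad \|Xu\|^2\ge\kappa n\|u\|^2\quad\text{if }\|u\|_0\le2\bar s.\tag{1}$$
Let $V_T$ be the span of the columns indexed by $T$. A *sparse direction* is a unit vector in some $V_T$ with $|T|\le2\bar s$. Define
$$\omega=\sup\Big\{\sum_{i\in\mathcal R}v_i^2:\ v\text{ a sparse direction},\ |\mathcal R|\le N\Big\}.$$
This is the largest share of information that $N$ observations can carry. Clearly $\omega\ge\tau\wedge1$. There are two main examples.

- If the entries of $X$ are bounded, Cauchy–Schwarz gives $\omega\le C\bar s\tau$.
- Suppose the rows are i.i.d. uniformly sub-Gaussian vectors, independent of $\epsilon$, whose second-moment matrix has eigenvalues bounded below. If $\tau\to0$, then with high probability (1) holds and $\omega\le C\tau\log(e/\tau)$; see Section 3. Our results then apply conditionally on $X$.

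### The conclusions

Write $S$ for the support of $\theta$, and $\beta=\min_{j\in S_0}|\theta_{0j}|$. Let $\mathcal N$ be the law on $\mathbb R^p$ under which $\theta_{S_0^c}=0$ and
$$\theta_{S_0}\sim N\big(\theta_{0,S_0}+\Sigma X_{S_0}^\top\psi_f(\epsilon),\ \Sigma\big),\qquad \Sigma=(I\,X_{S_0}^\top X_{S_0})^{-1}.$$
Scalar functions act on vectors coordinatewise. We prove the following three statements, with limits in probability.

**(C) Contraction.** For some constant $C$, $\ \Pi(\|X(\theta-\theta_0)\|^2>CsL\mid Y)\to0$.

**(S) Selection.** If $\beta\ge C_0\sqrt{L/(nI)}$, then $\Pi(S=S_0\mid Y)\to1$. Here $C_0$ depends only on $\kappa$ and the constants in the prior conditions.

**(B) Bernstein–von Mises.** Whenever $\Pi(S=S_0\mid Y)\to1$, and in particular under the condition in (S),
$$d_{\rm TV}\big(\Pi(H\theta\in\cdot\mid Y),\ \mathcal N(H\theta\in\cdot)\big)\to0$$
for every fixed $d$ and every deterministic sequence of $d\times p$ matrices $H$.

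For a sparse direction $v$ we have $\max_iv_i^2\le\omega$. When $\omega\to0$, Lindeberg's theorem therefore gives $\langle v,\psi_f(\epsilon)\rangle\Rightarrow N(0,I)$. So for any linear functional that does not vanish on $\mathbb R^{S_0}$, (B) implies that equal-tailed credible intervals have asymptotically exact coverage. It also implies that the posterior median attains the oracle Cramér–Rao variance.

### A prior that works for every $f$

Fix $\alpha>0$, put $\Lambda=\log p+\alpha L$, and choose $\lambda\in[n^{-1},\bar s^{-1/2}]$. Give $(S,\theta_S)$ the spike-and-slab prior with density proportional to
$$(\sqrt n\,e^{-\Lambda})^{|S|}e^{-\lambda\|\theta_S\|_1}\,1\{|S|\le\bar s\}.$$

Let $K=\lceil\log(1/\tau)\rceil$. Let $\mathcal Q$ be the compact convex set of functions
$$q(y)=1+\sum_{j=1}^{K^2}c_j\cos(jy/K)\qquad\text{with }q\ge1/K.$$
Let $\mathcal Q_n$ be its finite subset on which all $c_j\in\tau\mathbb Z$. Independently of $\theta$, draw $q$ uniformly from $\mathcal Q_n$ and take the error density to be
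$$\eta_q(y)=\frac{\sinh\pi}{2\pi K\,(\cosh(y/K)+\cosh\pi)}\;q(y).$$
The first factor is the density of $K$ times the sum of a uniform variable on $[-\pi,\pi]$ and an independent standard logistic variable. Its characteristic function vanishes at each $j/K$ with $j\ge1$, so $\eta_q$ is a probability density.

**Theorem 1.** *Suppose $\tau\to0$, $\omega=O(\tau^\gamma)$ for some $\gamma>0$, and $\lambda\|\theta_0\|_1=O(N)$. Then this posterior satisfies (C), (S) and (B) for every symmetric $f$ with $I<\infty$.*

For sub-Gaussian designs the design conditions reduce to $\bar sL=o(n)$. For arbitrary bounded designs satisfying (1), they hold if $\bar s^2L\le n^{1-c}$.

The proof also shows that (B) holds without any condition on $\beta$ if the prior is conditioned on a prescribed model containing the support, which then plays the role of $S_0$. Taking $p=1$ and $X=\mathbf 1$ gives a BvM theorem for the symmetric location model under Stone's assumptions alone. To my knowledge even this case is new.

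### The Dirichlet mixture prior

The prior of [5] is defined as follows.

- The size $|S|$ has law $\pi_p$, with $A_1p^{-A_3}\le\pi_p(k+1)/\pi_p(k)\le A_2p^{-A_4}$ for positive constants $A_i$. Given its size, $S$ is uniform.
- The nonzero coefficients are independent Laplace$(\lambda)$, with $\sqrt n/p\le\lambda\le\sqrt{n\log p}$.
- The error density is $\eta(y)=\int\phi_\sigma(y-\mu)\,d\bar F(\mu,\sigma)$, where $\phi_\sigma$ is the $N(0,\sigma^2)$ density and $\bar F$ is the symmetrization in $\mu$ of $F\sim{\rm DP}(F_0)$. The measure $F_0$ has a positive continuous density on $[-\mu_0,\mu_0]\times[\sigma_1,\sigma_2]$, with $\sigma_1>0$.

As in [5], assume that $f$ is such a mixture, the entries of $X$ are bounded, $p\ge n^c$, and $\lambda\|\theta_0\|_1=O(s\log p)$. This prior has no cap. For the analysis we take $\bar s=\lceil K_{\rm dim}(s\vee\log^2n)\rceil$, where $K_{\rm dim}$ is the constant of [5, Theorem 3.2]. Again as in [5], assume $\lambda\bar s\sqrt{L/n}\to0$.

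**Theorem 2.** *In this setting, (C), (S) and (B) hold if $\omega\log^{18}n\to0$. If also $s\omega\le n^{-c}$ for some $c>0$, then (B) holds for the whole vector $\theta$.*

For bounded sub-Gaussian designs the two conditions hold when $\bar sL=o(n/\log^{19}n)$ and $\bar s^2L\le n^{1-c}$, respectively. For arbitrary bounded designs they hold when $\bar s^2L=o(n/\log^{18}n)$ and $\bar s^3L\le n^{1-c}$. Any $A_4>0$ is allowed, whereas [5] requires $A_4$ to exceed a constant depending on $f$.

### The exact selection threshold

**Theorem 3.** *Let $X$ have i.i.d. $N(0,1)$ entries, $p\ge n$, $s=\lfloor p^\vartheta\rfloor$ with $0<\vartheta<1$, and $\bar s\log p=o(n)$. Put*
$$\beta^*=\frac{\sqrt{2\log p}+\sqrt{2\log s}}{\sqrt{nI}}.$$
*For every symmetric $f$ with $I<\infty$ and every $c\in(0,1)$:*

1. *If $\beta\ge(1+c)\beta^*$ and $\lambda\|\theta_0\|_1=O(N)$, the posterior of Theorem 1, with $\alpha=\alpha(c)$ small enough, satisfies $\Pi(S=S_0\mid Y)\to1$. The same holds for nonempty supports of size less than $s$.*
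2. *For every estimator $\hat S$, even one that uses $f$, we have $\inf\mathbb P(\hat S=S_0)\to0$. The infimum is over vectors with between $1$ and $s$ nonzero entries, all equal to $(1-c)\beta^*$.*

For Gaussian noise this boundary is known; see, for example, [11]. Theorem 3 shows that $1/I$ replaces the noise variance in general, and that the boundary is attained without knowing $f$.

These results are pointwise in $f$. The prior of Theorem 1 depends on $(n,p,\bar s)$, but not on $f$ or the responses. No computational claim is made.

### Method

The proofs in [5, 13] make the remainder in a quadratic expansion of the log-likelihood uniformly small. In our regime we have no such bound. We use only that the remainder has a small Hessian, which makes low-dimensional marginals nearly Gaussian. The error in their centre is an odd function of the signs of the errors. We show that its discrete gradient is small, with no dimension factor, so it concentrates at zero.

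A second idea handles arbitrary $f$. The class $\mathcal Q$ is closed under symmetrized shifts, and this forces the score of the Kullback–Leibler projection of $f$ to converge to $\psi_f$ in $L^2(f)$.

Several ingredients have precedents. Conditioning on absolute residuals is classical in adaptive estimation [19]. Poincaré-type inequalities are used for fixed-design M-estimators in [14]. The first-order inequality for projections on convex classes is used in [12], priors on finite nets in [9], and fractional moments of posterior odds in [15].

## 3. Two tools

**Lemma 1.** *(a) If $c_i\in[0,1]$ and $v$ is a sparse direction, then $\sum_ic_iv_i^2\le\omega(1+N^{-1}\sum_ic_i)$.*

*(b) Let $W_i$ be i.i.d. with $|W_i|\le D$ and $\mathbb EW_i^2\le\sigma^2$, and let $x\ge1$. With probability at least $1-2e^{-xN}$, all sparse directions satisfy*
$$\Big|\sum_iv_i^2W_i-\mathbb EW_1\Big|\le C(\sigma\sqrt{x\omega}+Dx\omega).$$

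*Proof.* (a) Splitting $\mathcal R$ into blocks of size at most $N$ gives $\sum_{i\in\mathcal R}v_i^2\le\omega(1+|\mathcal R|/N)$. Apply this to $\mathcal R=\{i:c_i>u\}$ and integrate over $u\in[0,1]$.

(b) Fix $v$. Its $N$ largest coordinates contribute at most $2D\omega$ to the centred sum. The others satisfy $v_i^2\le\omega/N$ and $\sum v_i^4\le\omega/N$. Apply Bernstein's inequality to these with exponent $(x+C)N$. Then take a union bound over $1/4$-nets of the unit spheres of the $V_T$. These nets control quadratic forms up to a factor 2, and at most $(9p)^{2\bar s}\le e^{CN}$ points are needed. ∎

Nets of the same size, taken in the set of $2\bar s$-sparse unit vectors $u\in\mathbb R^p$, verify the sub-Gaussian example. Bernstein's inequality gives $|n^{-1}\|Xu\|^2-\mathbb E(x_1^\top u)^2|\le C\sqrt\tau$ uniformly in $u$, and hence (1). For $|\mathcal R|=N$ we have $\mathbb P(\sum_{i\in\mathcal R}(x_i^\top u)^2>Cx)\le2^Ne^{-x}$. There are at most $(e/\tau)^N$ such sets, so $\omega\le C\tau\log(e/\tau)$ with high probability.

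Next, let $\nu\propto e^{-U}$ be a probability measure on a Euclidean space $V$, with
$$\|\nabla^2U-J\,{\rm Id}\|_{\rm op}\le\delta\le J/2,\qquad J\asymp1.$$
Write $\nu[\cdot]$ for expectation under $\nu$. The following standard inequalities hold with dimension-free constants [1]:

- Poincaré: ${\rm Var}_\nu(F)\le C\nu[\|\nabla F\|^2]$.
- Herbst: $\nu[e^{F-\nu[F]}]\le e^{C\,{\rm Lip}(F)^2}$.
- Talagrand and log-Sobolev: $W_2^2(\nu,\tilde\nu)\le C\tilde\nu[\|\nabla U-\nabla\tilde U\|^2]$ for $\tilde\nu\propto e^{-\tilde U}$.

Let $P_G$ denote orthogonal projection onto a subspace $G$.

**Lemma 2.** *Let $G\subset V$ have dimension $d$, and put $\Phi(u)=-\log\int_{V\ominus G}e^{-U(u+w)}dw$ for $u\in G$. Then*
$$\nabla\Phi(u)=\nu[P_G\nabla U(t)\mid P_Gt=u],\qquad\|\nabla^2\Phi-J\,{\rm Id}\|_{\rm op}\le\delta.$$
*The law of $P_Gt$ under $\nu$ is within $C\delta\sqrt d$ of $N(P_G\nu[t],J^{-1}{\rm Id})$ in total variation.*

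*Proof.* Differentiation gives the gradient formula. It also shows that $\nabla^2\Phi$ is a conditional mean of the $G$-block of $\nabla^2U$ minus a covariance matrix, so $\nabla^2\Phi\preceq(J+\delta){\rm Id}$. Prékopa's theorem, applied to the convex function $U(u+w)-(J-\delta)\|u\|^2/2$, gives the lower bound.

Each coordinate of $\nabla\Phi(u)-J(u-P_G\nu[t])$ has mean zero and is $\delta$-Lipschitz. By Poincaré, the Fisher information relative to the stated Gaussian is at most $Cd\delta^2$. Apply the Gaussian log-Sobolev inequality and Pinsker's inequality. ∎

## 4. From rough localization to Gaussian limits

Put $t=X(\theta-\theta_0)$, $V_0=V_{S_0}$, $P_0=P_{V_0}$ and $\psi_\eta=-\eta'/\eta$. Let $B\to\infty$, $r$, $\delta$ and $b\in(0,\infty]$ be deterministic, with
$$N\le r^2\le BN,\qquad\delta\ge B^{3/2}\sqrt\omega,\qquad\Delta:=B^{3/2}\delta\to0,\qquad n\mathbb P(|\epsilon_1|>b)\to0.$$
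Let $\mathcal H$ be a deterministic class of positive even $C^3$ densities. Write $\mathbb E_b$ for expectation given $|\epsilon_1|\le b$. Consider these hypotheses.

**(H1)** Under the prior, $\theta$ and $\eta$ are independent. On $|S|\le\bar s$ the prior density of $(S,\theta_S)$ is $w(S)n^{|S|/2}e^{-\lambda\|\theta_S\|_1}$, with $\lambda r\sqrt{\bar s/n}\to0$. For some constant $\alpha>0$ and some $\Lambda=O(L)$,
$$e^{-\Lambda}\le w(S\cup\{j\})/w(S)\le p^{-1}e^{-\alpha L}\qquad(|S|<\bar s,\ j\notin S).$$

**(H2)** $\Pi(|S|\le\bar s,\ \|t\|\le r,\ \eta\in\mathcal H\mid Y)\to1$.

**(H3)** Every $\eta\in\mathcal H$ has $|\psi_\eta|\le B$ on $[-b,b]$. For a constant $c_0$ not depending on $\eta$, the functions $\psi_\eta(y)-c_0y$, $\psi_\eta'(y)$ and $\psi_\eta''(y)$ are bounded by $B$ on $|y|\le b+2r$.

**(H4)** There are $J\to I$ and an odd function $\psi_*$, bounded by $B$ on $[-b,b]$, with $\psi_*\to\psi_f$ in $L^2(f)$. Every $\eta\in\mathcal H$ satisfies
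$$\mathbb E_b(\psi_\eta-\psi_*)^2\le\delta^2,\qquad|\mathbb E_b\psi_\eta'-J|\le\delta.$$

**(H5)** There is $\mathcal H'\subset\mathcal H$ with $|\mathcal H'|\le e^B$ for which one of the following holds:

- $\mathcal H'=\mathcal H$;
- $B\ge\log n$, and each $\eta\in\mathcal H$ has some $\tilde\eta\in\mathcal H'$ with $|\psi_\eta-\psi_{\tilde\eta}|+|\psi'_\eta-\psi'_{\tilde\eta}|\le n^{-3}$ on $[-b-1,b+1]$.

**Proposition 3.** *Hypotheses (H1)–(H5) imply (C), (S) and (B). If $\psi_*=\psi_f$, $J=I$ and $s\Delta^2\to0$, then (B) holds for the whole vector.*

*Proof.* Condition on the high-probability event $\max_i|\epsilon_i|\le b$. The errors remain i.i.d. and symmetric. Write $\epsilon_i=\xi_ia_i$, where $a_i=|\epsilon_i|$ and the signs $\xi_i$ are uniform and independent of $a$.

Apply Lemma 1(b) to $\psi_\eta'$ and $(\psi_\eta-\psi_*)^2$ for $\eta\in\mathcal H'$ with $x=2B$, and to $\psi_*^2$ with $x=1$. With high probability, all sparse directions satisfy
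$$\Big|\sum_iv_i^2\psi_\eta'(a_i)-J\Big|\le C\delta,\quad\sum_iv_i^2(\psi_\eta-\psi_*)^2(a_i)\le C\delta^2,\quad\sum_iv_i^2\psi_*^2(a_i)\le I+o(1).\tag{2}$$
Since $\delta\ge n^{-1/2}$, (H5) extends this to all $\eta\in\mathcal H$. Fix $a$ satisfying (2). From now on only the signs are random. Put $\zeta=\psi_*(\epsilon)$.

### Step 1. A globally near-quadratic surrogate

Fix $\eta\in\mathcal H$, and write $\rho=-\log\eta$ and $\psi=\psi_\eta$. For $t\in\mathbb R^n$ define
$$R(t)=\sum_i\{\rho(\epsilon_i-t_i)-\rho(\epsilon_i)+\psi(\epsilon_i)t_i\}-\tfrac J2\|t\|^2.$$
Let $\chi(t)=\chi_0(\|t\|/r)$, where $\chi_0$ is a fixed smooth cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set
$$U(t)=\tfrac J2\|t\|^2-\langle\psi(\epsilon),t\rangle+\chi(t)R(t).$$
On $\|t\|\le r$, this is exactly the negative log-likelihood ratio of $\theta$ to $\theta_0$ under the error density $\eta$.

For $\|t\|\le2r$ and a sparse direction $v$, Lemma 1(a) gives
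$$\sum_iv_i^2(1\wedge t_i^2)\le5B\omega.\tag{3}$$
Also $|\psi'(\epsilon_i-t_i)-\psi'(\epsilon_i)|\le2B(1\wedge|t_i|)$, and $\psi'$ is even. By (2), (3) and Cauchy–Schwarz, the Hessian of $R$ restricted to $V_T$ has norm at most $C\delta$ on this ball. Since $R$ and its gradient vanish at 0, the product rule gives
$$\|\nabla^2(\chi R|_{V_T})\|_{\rm op}\le C\delta\quad\text{on all of }V_T,\qquad|T|\le2\bar s.\tag{4}$$
This holds for *every* sign vector.

Let $\nu=\nu_\eta\propto e^{-U}$ on $V_0$, and define the effective score
$$z_\eta=\nu[Jt-\nabla U(t)]=\psi_\eta(\epsilon)-\nu[\nabla(\chi R)]\in\mathbb R^n.$$
Here the gradients are taken in $\mathbb R^n$. Integration by parts on $V_0$ gives $\nu[t]=P_0z_\eta/J$.

### Step 2. The sign-flip estimate

Let $T\supset S_0$ with $|T|\le2\bar s$, and let $v\in V_T$ be a unit vector. We claim that
$$\mathbb P(|\langle v,z_\eta-\zeta\rangle|>x)\le4\exp\{-cx^2/(B\delta)^2\}.\tag{5}$$
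Hoeffding's inequality and (2) handle $\langle v,\psi_\eta(\epsilon)-\zeta\rangle$. It remains to bound
$$F(\xi)=\nu[\partial_v(\chi R)].$$
Replacing $\xi$ by $-\xi$ replaces $U(t)$ and $R(t)$ by $U(-t)$ and $R(-t)$. Hence $F$ is odd, and $\mathbb EF=0$.

Let $\xi^i$ be $\xi$ with its $i$th sign flipped. This flip changes $\chi R$ by
$$e_i(t)=\xi_i\chi(t)\{\rho(a_i+t_i)-\rho(a_i-t_i)-2\psi(a_i)t_i\},$$
and it changes $U$ by $D_i(t)=2\psi(\epsilon_i)t_i+e_i(t)$.

The derivative of the expression in braces is $\psi(a_i+t_i)+\psi(a_i-t_i)-2\psi(a_i)$. By (H3) it is bounded by $4B(1\wedge|t_i|)$. By (3), the vector of these $n$ expressions is therefore $C\delta$-Lipschitz on the ball of radius $2r$ in $V_T$. It vanishes at 0, and $\|\nabla\chi\|\le C/r$. So for all $t\in V_T$ and all unit $u\in V_T$,
$$\sum_i(\partial_ue_i)^2\le C\delta^2,\qquad\sum_i(\partial_uD_i)^2\le CB^2,\qquad|\partial_uD_i|\le2B\sqrt\omega+C\delta\le1.\tag{6}$$

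After the flip, $\nu$ becomes $g_i\nu$, where $g_i=e^{-D_i}/\nu[e^{-D_i}]$. Jensen's and Herbst's inequalities give $\nu[g_i^2]\le C$. We have the exact identity
$$F(\xi^i)-F(\xi)={\rm Cov}_\nu\big(g_i,\partial_v(\chi R)\big)+\nu[g_i\,\partial_ve_i].$$
By Cauchy–Schwarz and (6), the squares of the last terms sum to at most $C\delta^2$.

For the covariances, take any unit vector $(c_i)\in\mathbb R^n$. By (6), the gradient of $\sum_ic_ig_i$ on $V_0$ has squared norm at most $CB^2\sum_ic_i^2g_i^2$. Poincaré's inequality gives ${\rm Var}_\nu(\sum_ic_ig_i)\le CB^2$. By (4) it also gives ${\rm Var}_\nu(\partial_v(\chi R))\le C\delta^2$. Cauchy–Schwarz and a supremum over $(c_i)$ bound the norm of the vector of covariances by $CB\delta$. Thus
$$\sum_i\{F(\xi^i)-F(\xi)\}^2\le CB^2\delta^2\qquad\text{for every }\xi.$$
A function on the discrete cube whose squared differences sum to at most $\sigma^2$ at every point satisfies $\mathbb P(|F-\mathbb EF|>x)\le2e^{-cx^2/\sigma^2}$ [3, Theorem 5.3]. This proves (5).

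### Step 3. Uniformity in $\eta$

Let $G\subset V_T$ be a deterministic subspace of dimension $d\ge1$. By (5), a net of its unit sphere, and a union bound,
$$\mathbb P\Big(\max_{\eta\in\mathcal H'}\|P_G(z_\eta-\zeta)\|>C\Delta\sqrt{d+x}\Big)\le e^{-B-x}\qquad(x\ge0).\tag{7}$$

Suppose we are in the second case of (H5), so that $\omega\log n\to0$. The functional $t\mapsto t_i$ has norm at most $\sqrt\omega$ on $V_0$. Apply (7) to the corresponding $n$ directions with $x=\log n$, and apply Hoeffding's inequality to $\zeta$. With high probability,
$$\max_{i,\ \tilde\eta\in\mathcal H'}|\nu_{\tilde\eta}[t_i]|\le C\sqrt{\omega\log n}\to0.$$
Herbst's inequality then gives $\nu_{\tilde\eta}(\|t\|_\infty>1)\le2ne^{-c/\omega}\le n^{-10}$.

Let $\tilde\eta$ approximate $\eta$ as in (H5). By the definition of $U$, the norm of $\nabla U_\eta-\nabla U_{\tilde\eta}$ is at most $Cn^{-5/2}$ when $\|t\|_\infty\le1$. By (H3) it is always at most $CB\sqrt n\le Cn$. Its $L^2(\nu_{\tilde\eta})$ norm is therefore at most $Cn^{-2}$, and hence $W_2(\nu_\eta,\nu_{\tilde\eta})\le Cn^{-2}$. By (4), $P_{V_T}(Jt-\nabla U_\eta)$ is $C\delta$-Lipschitz on $V_0$. It follows that $\|P_{V_T}(z_\eta-z_{\tilde\eta})\|\le Cn^{-2}$, simultaneously for all $\eta$ and all $T$ as above.

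For $|S|\le\bar s$, put $G_S=V_{S\cup S_0}\ominus V_{S\cap S_0}$. Its dimension is $d_S=|S\triangle S_0|$, and at most $p^d$ models have $d_S=d$. Use (7) with $x=0$ for any prescribed $G\subset V_0$, and with $x=2d_SL$ for $G_S$. In both cases of (H5) we obtain, with high probability,
$$\sup_{\eta\in\mathcal H}\|P_G(z_\eta-\zeta)\|\le C\Delta\sqrt{\dim G},\qquad\sup_{\eta\in\mathcal H}\|P_{G_S}(z_\eta-\zeta)\|\le C\Delta\sqrt{d_SL}\ \text{ for all }S.\tag{8}$$
All later bounds are uniform in $\eta$ and $S$.

By Lemma 2 and (8),
$$d_{\rm TV}\big(\nu_\eta(P_Gt\in\cdot),\,N(P_G\zeta/J,J^{-1}{\rm Id})\big)\le C\Delta\sqrt{\dim G}.\tag{9}$$
By (2), $\mathbb E\|P_0\zeta\|^2\le Cs$. Taking $G=V_0$ in (8), and using Poincaré and $r^2\ge sL$, we also get
$$\sup_\eta\nu_\eta[\|t\|^2]=O_P(s),\qquad\sup_\eta\nu_\eta(\|t\|>r)=o_P(1).\tag{10}$$

### Step 4. Bayes factors

For $S\ne S_0$, let $A=S\setminus S_0$ be the added variables and $M=S_0\setminus S$ the missed ones. Put $k=|A|$, $m=|M|$ and $d=k+m$. Define
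$$W_A=V_{S_0\cup A}\ominus V_0,\qquad W_M=V_0\ominus V_{S_0\setminus M},$$
so that $G_S=W_A\oplus W_M$. Set $x_A=\|P_{W_A}\zeta\|/\sqrt{2I}$, and define $x_M$ in the same way.

Fix $c\in(0,1)$, and let $Z$ be a standard Gaussian vector in $W_A$, independent of the signs. By (2) and $\cosh x\le e^{x^2/2}$,
$$\mathbb Ee^{(1-c)x_A^2}=\mathbb Ee^{\sqrt{(1-c)/I}\,\langle Z,\zeta\rangle}\le\mathbb Ee^{(1-c/2)\|Z\|^2/2}=(2/c)^{k/2}.$$
By Markov's inequality, with high probability $\sum_{|A|=k}e^{(1-c)x_A^2}\le p^ke^{ckL}$ for all $k$. Raise this to the power $1/(1-c)$ and let $c\to0$ slowly. The same argument applies to $M$. Hence, with high probability,
$$\sum_{|A|=k}e^{x_A^2}\le p^ke^{o(kL)},\qquad\sum_{|M|=m}e^{x_M^2}\le s^me^{o(mL)}.\tag{11}$$
In particular $x_A^2\le2kL$ and $x_M^2\le2mL$.

Let $\Phi$ be the potential on $G_S$ obtained from $U|_{V_{S\cup S_0}}$ by integrating out $V_{S\cap S_0}$. Under $\nu_\eta$, the projection $u=P_{G_S}t$ lies in $W_M$. The conditional law of $t$ given $u$ is the one that appears in the gradient formula for $\Phi$. Therefore
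$$P_{G_S}z_\eta=\nu_\eta[Ju-\nabla\Phi(u)].$$
By Lemma 2, Poincaré, (8) and (11),
$$\|\nabla\Phi(0)+P_{G_S}z_\eta\|\le C\delta\,\nu_\eta[\|u\|]\le C\delta(\|P_{W_M}z_\eta\|+\sqrt m)=o(\sqrt{dL}).$$
Put $\hat u=P_{G_S}\zeta/I$, so that $\|\hat u\|^2\le CdL$. Taylor's formula and (8) now give, for all $u\in G_S$,
$$\Phi(u)={\rm const}+\tfrac I2\|u-\hat u\|^2+o(1)\big(\|u-\hat u\|^2+dL\big).\tag{12}$$
The error depends on the number $d$ of changed variables, and not on $s$.

Define the surrogate model weights
$$Z_S=w(S)\,n^{|S|/2}\int e^{-U(X_S\theta_S-X\theta_0)}\,d\theta_S.$$
In $Z_S$ and $Z_{S_0}$, integrate out $\theta_{S\cap S_0}$. The resulting Jacobian is the same for both. What remains are integrals of $e^{-\Phi}$ over $G'-u_0$ and over $W_M$, respectively, where
$$G'=V_S\ominus V_{S\cap S_0},\qquad u_0=P_{G_S}X\theta_0\in W_M.$$
The remaining Jacobians, including the powers of $\sqrt n$, are $e^{O(d)}$ by (1) and Hadamard's inequality. With $y_S=\sqrt{I/2}\;{\rm dist}(\hat u+u_0,G')$, (12) and (H1) give
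$$\frac{Z_S}{Z_{S_0}}\le\exp\big\{m\Lambda-k\log p-\alpha kL+x_A^2-(1-o(1))y_S^2+o(dL)\big\}.\tag{13}$$

### Step 5. Conclusion

On the set $\{|S|\le\bar s,\|t\|\le r\}$, the term $\lambda\|\theta\|_1$ varies by $o(1)$. So the posterior given $\eta$, conditioned on this set, agrees with the conditioned surrogate up to a density factor $1+o(1)$. By (10), the unnormalized surrogate mass of the set is at least $(1-o_P(1))Z_{S_0}$. By (H2), any event whose surrogate mass is $o_P(Z_{S_0})$, uniformly in $\eta$, therefore has vanishing posterior probability.

*Selection.* Put $h=\beta\sqrt{\kappa nI/2}$. By (1),
$${\rm dist}(u_0,G')={\rm dist}(X\theta_0,V_S)\ge\beta\sqrt{\kappa nm}.$$
Thus $h\sqrt m\le y_S+x_A+x_M$, and so $y_S^2\ge h^2m/3-2dL$. In (13), lower the coefficient of $y_S^2$ to $c=(\alpha\wedge1)/4$. By (11), the sum of $Z_S/Z_{S_0}$ over models with given $(k,m)$ is at most
$$\exp\{-\alpha kL/2+m(\Lambda+2L-ch^2/3)+o(dL)\}.$$
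If $ch^2/3\ge\Lambda+3L$, the sum over $k+m\ge1$ tends to zero. This proves (S).

*Contraction.* Dropping $y_S$ from (13) bounds the same sum by $e^{-\alpha kL/2+CsL}$. So models with $k>C_1s$ are negligible for a large constant $C_1$. For the other models, put $T=S\cup S_0$. By (4), (8), (10) and (11),
$$\|P_{V_T}\psi_\eta(\epsilon)\|\le\|P_{V_T}z_\eta\|+C\delta\,\nu_\eta[\|t\|]\le C\sqrt{sL}.$$
Hence $I\|t\|^2/4-CsL\le U(t)\le I\|t\|^2+CsL$ on $V_T$. The number of these models, their prior ratios and their Jacobians are all bounded by $e^{CsL}$. The surrogate mass they give to $\{\|t\|^2>C_2sL\}$ is therefore at most $Z_{S_0}e^{CsL-IC_2sL/8}$. Taking $C_2$ large proves (C).

*BvM.* On the model $S_0$, the vector $H\theta$ is an affine function of $P_Gt$ for some $G\subset V_0$ of bounded dimension. In (9) we may replace $(\zeta,J)$ by $(\psi_f(\epsilon),I)$, because $J\to I$ and, unconditionally,
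$$\mathbb E\|P_G(\zeta-\psi_f(\epsilon))\|^2=\dim G\cdot\|\psi_*-\psi_f\|^2_{L^2(f)}\to0.$$
The resulting Gaussian is the law of $P_Gt$ under $\mathcal N$, and it does not depend on $\eta$. Using (10) and averaging over the posterior of $\eta$ proves (B). For the whole vector, take $G=V_0$ in (9). ∎

## 5. Proof of Theorem 1

In this section, expectations and norms of scalar functions are taken under $f$. Since $f'\in L^1$, every bounded $C^1$ function $u$ with bounded derivative satisfies
$$\mathbb Eu'=\mathbb E[u\psi_f].\tag{14}$$

Let $q_*$ maximize $\mathbb E\log q$ over $\mathcal Q$. Differentiating along segments gives $\mathbb E[q/q_*]\le1$ for all $q\in\mathcal Q$. The function $\{q(\cdot-x)+q(\cdot+x)\}/2$ also belongs to $\mathcal Q$. Since $f$, $q$ and $q_*$ are even,
$$\mathbb E\frac{q(\epsilon_1-x)}{q_*(\epsilon_1)}\le1\qquad\text{for all }q\in\mathcal Q,\ x\in\mathbb R.\tag{15}$$

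**Lemma 4.** *As $K\to\infty$, $u_K:=-q_*'/q_*$ converges to $\psi_f$ in $L^2(f)$.*

*Proof.* For $q=q_*$, the left side of (15) is maximal at $x=0$. Hence $\mathbb E[q_*''/q_*]\le0$. Since $q_*''/q_*=u_K^2-u_K'$, (14) gives $\mathbb Eu_K^2\le\mathbb E[u_K\psi_f]$. Consequently
$$\|u_K\|^2\le I,\qquad\|u_K-\psi_f\|^2\le I-\mathbb E[u_K\psi_f].$$
So it suffices to prove that $u_K\to\psi_f$ weakly.

Let $F_K$ be the Fejér density, with characteristic function $(1-|x|/K)_+$. Then
$$\tilde q=\frac1K+\Big(1-\frac1K\Big)2\pi K\sum_{l\in\mathbb Z}(f*F_K)(\cdot+2\pi Kl)$$
belongs to $\mathcal Q$, as its Fourier coefficients show. On $[-\pi K,\pi K]$, put
$$f_K=q_*/(2\pi K),\qquad m_K=\min\{f,(1-1/K)f*F_K\}.$$
Then $\int f_K=1$. Also $m_K\to f$ in $L^1(dy)$, because $F_K$ is an approximate identity. Since $\int m_K^2/f_K\le\mathbb E[\tilde q/q_*]\le1$,
$$\int(m_K-f_K)^2/f_K\le2-2\int m_K\to0.$$
Thus $f_K\to f$ in $L^1(dy)$.

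Let $[y_1,y_2]\subset\{f>0\}$. On this interval $f$ is bounded below, so $u_K=-(\log f_K)'$ is bounded in $L^2(dy)$. The functions $\log f_K$ are therefore equicontinuous there. They converge in measure to $\log f$, and hence uniformly. It follows that $\int_{y_1}^{y_2}(u_K-\psi_f)\,dy\to0$. The functions $1_{[y_1,y_2]}/f$ span a dense subspace of $L^2(f)$, because a function orthogonal to all of them vanishes almost everywhere on $\{f>0\}$. Weak convergence follows. ∎

We apply Proposition 3 with
$$b=\infty,\quad B=K^{13},\quad r^2=K^5N,\quad\delta=B^{3/2}\sqrt\omega+\tau^{1/13},\quad\psi_*=\psi_{\eta_{q_*}},\quad J=\mathbb E\psi_*',$$
and with the class
$$\mathcal H=\{\eta_q:\ q\in\mathcal Q_n,\ D(q)\le\tau^{1/3}\},\qquad D(q)=\mathbb E(\sqrt{q/q_*}-1)^2.$$
Powers of $K$ are negligible against powers of $\tau$, so $\Delta\to0$. Hypothesis (H1) holds because $\lambda r\sqrt{\bar s/n}\le K^{5/2}\sqrt\tau$.

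**Hypotheses (H3) and (H5).** Every $q\in\mathcal Q$ has $|c_j|\le2$. Hence $q\le3K^2$ and $|q^{(j)}/q|\le2K^{3+j}$. This gives (H3) with $c_0=0$, and it bounds the first three derivatives of $\log q$ by $B$. Also $\log|\mathcal Q_n|\le K^2\log(5/\tau)\le CK^3$, which gives (H5).

**Hypothesis (H4).** Since $|\psi_*-u_K|\le1/K$, Lemma 4 and (14) give $\psi_*\to\psi_f$ and $J\to I$. For $\eta_q\in\mathcal H$, put $\ell=\log(q/q_*)$. Since $q/q_*\ge1/(3K^3)$, we have $\|\ell\|\le CK^{3/2}\tau^{1/6}$. Applying (14) to $\ell\ell'$ gives
$$\|\psi_{\eta_q}-\psi_*\|^2=\|\ell'\|^2=\mathbb E[\ell(\ell'\psi_f-\ell'')]\le CB\|\ell\|=o(\tau^{2/13}).$$
Finally, $|\mathbb E\psi_{\eta_q}'-J|\le\sqrt I\,\|\ell'\|$ by (14).

**Hypothesis (H2).** Put $\varphi(x)=\log(\cosh x+\cosh\pi)$. Its first three derivatives are bounded, and $\varphi''>0$. The likelihood is proportional to $\mathcal L(t,q)e^{-\Gamma(t)}$, where
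$$\mathcal L(t,q)=\prod_i\frac{q(\epsilon_i-t_i)}{q_*(\epsilon_i)},\qquad\Gamma(t)=\sum_i\Big\{\varphi\Big(\frac{\epsilon_i-t_i}K\Big)-\varphi\Big(\frac{\epsilon_i}K\Big)\Big\}.$$

We first bound the posterior denominator. Put $a=2K^2\tau$, and round the coefficients of $(1-a)q_*+a$ to $\tau\mathbb Z$. This changes the function by at most $a/2$. The result is some $q^\circ\in\mathcal Q_n$ with $q^\circ\ge(1-a)q_*$, so $\mathcal L(0,q^\circ)\ge e^{-4K^2N}$.

The set $\{S=S_0,\ \|\theta-\theta_0\|_\infty\le n^{-3}\}$ has prior mass at least $e^{-CN}$. On it $\|t\|_1\le C/n$, so the log-likelihood differs from its value at $t=0$ by $o(1)$. Since $K\le N$, we also have $|\mathcal Q_n|\le e^{CK^2N}$. Thus
$$\int\mathcal Le^{-\Gamma}\,d\Pi\ge e^{-CK^2N}.\tag{16}$$

Next we bound $\Gamma$. Hoeffding's inequality on the nets of Lemma 1 gives $|\partial_v\Gamma(0)|\le C\sqrt N/K$ for all sparse directions, with high probability. Also $\mathbb E\varphi''(\epsilon_1/K)\to\varphi''(0)>0$. So Lemma 1(b) and (3) give $\partial_v^2\Gamma(t)\ge c/K^2$ for $\|t\|\le r$. By Taylor's formula and convexity along rays, on the support of the prior,
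$$\Gamma(t)\ge-CN\ \text{ if }\|t\|\le r,\qquad\Gamma(t)\ge cK^3N\ \text{ if }\|t\|\ge r.$$
By (15), $\mathbb E\int\mathcal L\,d\Pi\le1$. Together with (16), this gives $\Pi(\|t\|>r\mid Y)\to0$.

Finally, (15) gives $\mathbb E\sqrt{q/q_*}\le1-D(q)/2$. By Markov's inequality, all $q\in\mathcal Q_n$ with $D(q)>\tau^{1/3}$ satisfy $\mathcal L(0,q)\le e^{-n\tau^{1/3}/2}$, except with probability at most $|\mathcal Q_n|e^{-n\tau^{1/3}/4}\to0$. For these $q$ and $\|t\|\le r$,
$$\log\mathcal L(t,q)-\Gamma(t)\le-n\tau^{1/3}/2+B\sqrt n\,r+CN\le-n\tau^{1/3}/3.$$
Since $K^2N=o(n\tau^{1/3})$, comparison with (16) proves (H2). Theorem 1 follows. ∎

If the model is prescribed, the same localization applies, and (B) follows from (9) and (10) without Step 4.

## 6. Proof of Theorem 2

We verify (H1)–(H5) with $r^2=CN$, $B=C\log^3n$, $\psi_*=\psi_f$ and $J=I$. Choose $b=C\sqrt{\log n}$ so that $\mathbb P(|\epsilon_1|>b)\le n^{-4}$.

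**The prior on $\theta$.** For $|S|=k<\bar s$,
$$\frac{w(S\cup\{j\})}{w(S)}=\frac{\pi_p(k+1)}{\pi_p(k)}\cdot\frac{k+1}{p-k}\cdot\frac\lambda{2\sqrt n}.$$
Since $\bar s/p\le\lambda\bar s/\sqrt n\to0$, this ratio lies between $cp^{-2-A_3}$ and $p^{-1-A_4}$. Also $L\asymp\log p$ and $\lambda r\sqrt{\bar s/n}\to0$. So (H1) holds.

**Localization.** We use Theorems 3.2 and 3.3 and Corollary 3.1 of [5]. Under the assumptions listed in Section 2 and $\bar s\log p=o(n)$, they state that with posterior probability tending to one,
$$|S|\le\bar s,\qquad\sum_id_H^2(\eta(\cdot-t_i),f)\le CN,\qquad d_H^2(\eta,f)\le C\tau,$$
where $d_H$ is Hellinger distance.

We have $d_H(f(\cdot-x),f)\ge c(1\wedge|x|)$, since $f$ is continuous and positive. The triangle inequality then gives $\sum_i(1\wedge t_i^2)\le CN$. At most $CN$ coordinates have $|t_i|>1$, so Lemma 1(a) gives $\|t\|^2\le CN+C\omega\|t\|^2$. Hence $\|t\|\le r$.

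**Derivative bounds.** Put $u=\sigma^{-2}-\sigma_2^{-2}\ge0$. Then $F_0(u\le1/j)\ge c/j$ for $j\ge1$. Given the latent mixture variables, the posterior of $F$ is a Dirichlet process whose base measure is $F_0$ plus $n$ unit atoms.

Represent $F(u\le1/j)$ as a ratio of gamma variables. The denominator exceeds $n^2$ with probability $O(1/n)$. The numerator stochastically dominates a Gamma$(c/j)$ variable, and $\mathbb P({\rm Gamma}(a)\le x)\le2x^a$. A union bound shows that, whatever the data, with posterior probability $1-O(1/n)$,
$$F(u\le1/j)\ge n^{-Cj}\qquad(1\le j\le n).\tag{17}$$
Let $\mathcal H$ consist of the mixtures with $d_H^2(\eta,f)\le C\tau$ that have a mixing law satisfying (17). Then (H2) holds.

For $\eta\in\mathcal H$, write
$$\log\eta(y)+\frac{y^2}{2\sigma_2^2}=\log\int e^{\ell(y)}\,d\bar F,\qquad\ell(y)=-\frac{uy^2}2+\frac{y\mu}{\sigma^2}+\ell(0),$$
where $\ell(0)$ is bounded. Let $F_y\propto e^{\ell(y)}\bar F$. The first three derivatives of the left side are bounded by $C(1+F_y[|uy|^3])$.

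For $1\le|y|\le n$, (17) with $j=\lceil|y|\rceil$ gives $\int e^{\ell(y)}d\bar F\ge e^{-C|y|\log n}$. Therefore
$$F_y(u|y|>x)\le\exp\{-|y|(x/2-C\log n)\}.$$
This gives $F_y[|uy|^3]\le C\log^3n$, and the same bound is trivial for $|y|\le1$. Since $b+2r\le n$, (H3) holds with $c_0=\sigma_2^{-2}$.

**Scores and nets.** All mixtures in the model satisfy
$$|\eta^{(j)}(y)|\le C_j(1+|y|)^j\eta(y),\qquad ce^{-Cy^2}\le\eta(y)\le Ce^{-cy^2}.$$
So all Sobolev norms and polynomially weighted $L^2$ norms of $\sqrt\eta$ are uniformly bounded. With $g=\sqrt\eta-\sqrt f$,
$$(\psi_\eta-\psi_f)\sqrt f=-2g'-\psi_\eta g.$$
Sobolev interpolation for the first term and Hölder's inequality for the second give, for every $j$,
$$\|\psi_\eta-\psi_f\|_{L^2(f)}\le C_j\,d_H(\eta,f)^{1-1/j}.$$
Integration by parts gives $|\mathbb E\psi_\eta'-I|\le\sqrt I\,\|\psi_\eta-\psi_f\|_{L^2(f)}$. Replacing $\mathbb E$ by $\mathbb E_b$ changes the expectations in (H4) by $O(n^{-2})$. Thus (H4) holds with
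$$\delta=B^{3/2}\sqrt\omega+C_j\tau^{(1-1/j)/2},\qquad j\ge3.$$
Since $\tau\le\omega=o(\log^{-18}n)$, we have $\Delta\to0$.

The Hellinger entropy of the model at radius $x$ is $O(\log^3(1/x))$ [10, Theorem 3.3]. Take a net in $\mathcal H$ of radius $n^{-C'}$. By interpolation and Sobolev embedding, the square roots of neighbouring densities differ by $O(n^{-C'/2})$ in $C^2$ norm. On $[-b-1,b+1]$ all the densities exceed $n^{-C}$. For $C'$ large, this gives (H5).

Proposition 3 now gives (C), (S) and (B). Finally, $s\Delta^2\le C_j\,s\omega\,n^{1/j}\log^{18}n$. If $s\omega\le n^{-c}$, this tends to zero for large $j$. ∎

## 7. Proof of Theorem 3

### Attainment

By Section 3, with high probability $\|Xu\|^2=(1+o(1))n\|u\|^2$ uniformly over $2\bar s$-sparse $u$. In the notation of Step 4, a vector $g=P_{G_S}X_Au\in G'$ then satisfies
$$\|g\|^2\le(1+o(1))n\|u\|^2,\qquad\|P_{W_A}g\|^2\ge(1-o(1))n\|u\|^2.$$
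So $\|P_{W_M}g\|=o(\|g\|)$. Take $g$ to be the point of $G'$ nearest to $\hat u+u_0$, and project the difference onto $W_M$. This gives
$$y_S\ge(1-o(1))\sqrt{I/2}\,\|u_0\|-x_M-o(\sqrt{dL})\ge h\sqrt m-x_M-o(\sqrt{dL}).$$
Here $h=(1+c/2)(\sqrt\Lambda+\sqrt{\log s})$, and $\alpha$ is chosen so small that $h\le\beta\sqrt{nI/2}$.

By (11), $\sum_{|M|=m}e^{x_M^2}\le e^{m\ell^2}$ with $\ell^2=\log s+o(L)$. For large $n$ we have $\ell\le h/2$. The function $x^2+(h\sqrt m-x)^2$ decreases on $[0,h\sqrt m/2]$, and $x_M\le\ell\sqrt m$. Hence
$$\sum_{|M|=m}e^{-(h\sqrt m-x_M)^2}\le e^{-m\ell^2-m(h-\ell)^2}\sum_{|M|=m}e^{x_M^2}\le e^{-m(h-\ell)^2}\le e^{-(1+c/2)m\Lambda}.$$
Substituting in (13), and using (11) for the sum over $A$,
$$\sum_{S\ne S_0}\frac{Z_S}{Z_{S_0}}\le\sum_{k+m\ge1}e^{-\alpha kL-cm\Lambda/2+o(dL)}\to0.$$
Step 5 transfers this to the posterior. The argument used only $|S_0|\le s$.

### Impossibility

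Put $\beta=(1-c)\beta^*$ and $h^2=nI\beta^2/2$. Then $\beta\to0$ and
$$h/\sqrt{\log p}\to h_0:=(1-c)(1+\sqrt\vartheta).$$
Let each coefficient equal $\beta$ with probability $s/(2p)$ and zero otherwise, independently. With high probability $s/4\le|S_0|\le s$.

The posterior mode under this prior maximizes the average probability of exact recovery. So it suffices to show that, with high probability, $S_0$ is not a mode. Deleting $j\in S_0$ multiplies its posterior weight by at least $(p/s)e^{\ell_j}$, where
$$\ell_j=\sum_i\log\frac{f(\epsilon_i+\beta x_{ij})}{f(\epsilon_i)}\in[-\infty,\infty).$$
Given $\epsilon$ and $S_0$, the $\ell_j$ are i.i.d. We claim that for each $a\in(0,1/2)$,
$$h^{-2}\log\mathbb E[e^{a\ell_j}\mid\epsilon]\to-a(1-a)\quad\text{in probability}.\tag{18}$$

Let $y\sim f$ and $x\sim N(0,1)$ be independent, and put $\varrho=\sqrt{f(y+\beta x)/f(y)}-1$. Since $I<\infty$, the function $\sqrt f$ has an $L^2$ derivative of squared norm $I/4$. Hence
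$$\varrho/\beta\to-x\psi_f(y)/2\ \text{ in }L^2,\qquad\mathbb E\varrho=-I\beta^2/8+o(\beta^2).$$
Write $(1+\varrho)^{2a}=1+2a\varrho+a(2a-1)\varrho^2k(\varrho)$. The function $k$ is continuous with $k(0)=1$, and both $k(\varrho)$ and $\varrho k(\varrho)$ are bounded on $[-1,\infty)$. Put $G(y)=\mathbb E_x(1+\varrho)^{2a}-1$. Uniform integrability of $\varrho^2/\beta^2$, together with $\mathbb Ex=0$, gives
$$\mathbb EG=-a(1-a)I\beta^2/2+o(\beta^2),\qquad\mathbb EG^2=o(\beta^2).$$

To take logarithms, let $\mathcal M(y)=\sup_{u\ne0}|\sqrt{f(y+u)/f(y)}-1|/|u|$. The Hardy–Littlewood maximal inequality, applied to $(\sqrt f)'$, gives $\mathbb E\mathcal M^2\le CI$. Restricting to $|x|\le1/(2\beta\mathcal M)$ shows that $1+G\ge C^{-1}\min\{1,1/(\beta\mathcal M)\}$. Therefore
$$|\log(1+G)-G|\le CG^2+\beta^2\mathcal M^2\,1\{\beta\mathcal M>1\},$$
and the right side has mean $o(\beta^2)$. Since $\log\mathbb E[e^{a\ell_j}\mid\epsilon]=\sum_i\log(1+G(\epsilon_i))$, the inequalities of Markov and Chebyshev prove (18).

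Tilt the conditional law of $\ell_j$ by $e^{a\ell_j}$. Chernoff's bound and (18), used at exponents near $a$, show that $\ell_j/h^2\to2a-1$ under the tilted law. Undoing the tilt gives, for every $u<2a-1$,
$$\mathbb P(\ell_j>uh^2\mid\epsilon)\ge\exp\{-(a^2+o_P(1))h^2\}.$$

Put $a_0=\frac12\{1-(1-\vartheta)/h_0^2\}<\frac12$, so that $-\log(p/s)/h^2\to2a_0-1$. The product $a_0h_0$ increases with $h_0$ and equals $\sqrt\vartheta$ at $h_0=1+\sqrt\vartheta$. Hence $a_0h_0<\sqrt\vartheta$, and we can choose $a\in(a_0\vee0,\frac12)$ with $a^2h_0^2<\vartheta$.

With high probability, each $\ell_j$ then exceeds $-\log(p/s)$ with conditional probability at least $p^{-\vartheta'}$, for some $\vartheta'<\vartheta$. There are at least $s/4\asymp p^\vartheta$ conditionally independent trials. So with high probability some deletion strictly increases the posterior weight, and $S_0$ is not a mode. ∎
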